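\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Minimal periods of stretched Kostka quasi-polynomials]{Degrees and minimal periods of stretched Kostka quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

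\begin{abstract}
For dominant weights $\mu\le\lambda$ of a semisimple group $G$, the function $N\mapsto \dim V_{N\lambda}(N\mu)$ has the form $\sum_\zeta \zeta^N P_\zeta(N)$, with $\zeta$ running over roots of unity and each $P_\zeta$ a polynomial. Besson, Jeralds and Kiers found the degree of $P_1$. We bound the degree of every $P_\zeta$ in terms of root data, compute the coefficient at this bound, and show that the bound is attained in the classical types and in $G_2$. We also determine, in all types, the least power of the associated line bundle that descends to the GIT quotient. For $G$ simple, this power is the minimal period for every primitive pair if and only if $G$ is classical or of type $G_2$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

\subsection{Stretched Kostka quasi-polynomials and their Fourier components}
Let $G$ be a semisimple, simply-connected complex algebraic group of rank $r$, with maximal torus $T$, root system $\Phi$, Weyl group $W$ and root lattice $Q$. Given dominant integral weights with $\lambda-\mu=\sum_i c_i\alpha_i$ and $c_i\in\Z_{\ge0}$, put
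$$
K_{\lambda,\mu}(N):=\dim V_{N\lambda}(N\mu).
$$
In type $A$ this is a polynomial in $N$ \cite{KR}, whose degree was found by McAllister \cite{McA}. In general it is a quasi-polynomial, so it has a unique expression
$$
K_{\lambda,\mu}(N)=\sum_\zeta \zeta^N P_\zeta(N)
$$
as a finite sum over roots of unity, with polynomials $P_\zeta$. Its minimal period is the least common multiple of the orders of those $\zeta$ with $P_\zeta\neq0$.

The pair $(\lambda,\mu)$ is \emph{primitive} if every $c_i$ is positive. Passing to the derived group of a Levi subgroup replaces any pair by a primitive one without changing $K_{\lambda,\mu}$ \cite[\S3]{GG}, so we assume primitivity throughout. The following formula was proved in classical types by Gao and Gao \cite{GG}, and in general by Besson, Jeralds and Kiers.

\begin{theorem}[{\cite[Theorem 1.4]{BJK}}]\label{BJKdegree}
For $G$ simple and $(\lambda,\mu)$ primitive, $K_{\lambda,\mu}$ has degree $\frac12|\Phi|-\frac12|\Phi'|-r$, where $\Phi'$ is the set of roots orthogonal to $\lambda$.
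\end{theorem}

Because $K_{\lambda,\mu}$ is nonnegative, this is the degree of $P_1$. Our first aim is a version of the formula for every $P_\zeta$.

Let $\Tad=\operatorname{Hom}(Q,\C^*)$ be the adjoint torus, and write $t^\beta$ for the value of $t\in\Tad$ on $\beta\in Q$. Let $\Phi_t=\{\beta\in\Phi:t^\beta=1\}$, with Weyl group $W_t$. For a weight $\nu$, let $\Phi(\nu)=\{\beta\in\Phi:\langle\nu,\beta^\vee\rangle>0\}$.

\begin{definition}
A \emph{component} is a pair $\s=(t,\Omega)$, where $t\in\Tad$ and $\Omega$ is a $W_t$-orbit in $W\lambda$. For any $\nu\in\Omega$, set
$$
\zeta(\s)=t^{\nu-\mu},\qquad \dim\s=|\Phi(\nu)\cap\Phi_t|-r,\qquad \Delta(\s)=\prod_{\beta\in\Phi(\nu)\setminus\Phi_t}(1-t^{-\beta}).
$$
These do not depend on $\nu$. We call $\zeta(\s)$ the \emph{phase} of $\s$. A \emph{sector} is a component such that $\conv\Omega$ has dimension $r$ and contains $\mu$ in its interior.
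\end{definition}

For a sector, $\Phi_t$ has rank $r$. Hence there are finitely many sectors, and their phases are roots of unity. Each sector has a volume $v(\s)>0$, defined in \eqref{volume}.

\begin{theorem}\label{MainTheorem1}
Let $(\lambda,\mu)$ be primitive and $\zeta$ a root of unity. If no sector has phase $\zeta$, then $P_\zeta=0$. Otherwise, let $D_\zeta$ be the largest dimension of a sector of phase $\zeta$.
\begin{enumerate}
\item We have $\deg P_\zeta\le D_\zeta$. The coefficient of $N^{D_\zeta}$ in $P_\zeta$ is $\sum_\s v(\s)/\Delta(\s)$, summed over the sectors of phase $\zeta$ and dimension $D_\zeta$.
\item We have $\deg P_\zeta=D_\zeta$ in each of the following cases:
\begin{enumerate}
\item $\zeta=1$;
\item all simple factors of $G$ are classical;
\item $G$ is of type $G_2$;
\item $G$ is simple and $\lambda$ is a multiple of a root.
\end{enumerate}
\end{enumerate}
\end{theorem}

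Case (a) is Theorem \ref{BJKdegree}. No genericity is assumed of $\lambda$ or $\mu$.

\subsection{Descent and minimal periods}
Let $X=G/P_\lambda\subset\mathbb{P}(V_\lambda)$, let $L_\lambda=\mathcal{O}(1)|_X$, and let $\LL=L_\lambda\otimes\C_\mu$. Then $K_{\lambda,\mu}(N)=\dim \mathrm{H}^0(X,\LL^N)^T$. The \emph{descent index} $d(\lambda,\mu)$ is the least $d\ge1$ for which $\LL^d$ descends to $X\git_\LL T$. It is a period of $K_{\lambda,\mu}$ \cite[Proposition 1.6]{BJK}.

Kumar \cite{Kum} found a lattice $\Gamma\subset Q$ such that $d(\lambda,0)$ is the least $d$ with $d\lambda\in\Gamma$. Section 4 of \cite{BJK} asks how to compute $d(\lambda,\mu)$ for general $\mu$, and whether it is the minimal period. The next two theorems answer these questions.

\begin{theorem}\label{MainTheorem2}
For every primitive pair, $d(\lambda,\mu)$ is the least common multiple of the orders of the phases of the sectors.
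\end{theorem}

\begin{theorem}\label{MainTheorem3}
Let $G$ be simple.
\begin{enumerate}
\item If $G$ is classical or of type $G_2$, or if $\lambda$ is a multiple of a root, then the minimal period of $K_{\lambda,\mu}$ is $d(\lambda,\mu)$ for every primitive pair.
\item In each of the types $F_4$, $E_6$, $E_7$, $E_8$, there is a primitive pair for which $K_{\lambda,\mu}$ is a polynomial although $d(\lambda,\mu)>1$.
\end{enumerate}
\end{theorem}

In classical types, part (1) becomes a parity test for polynomiality (Corollary \ref{classical}). In every type it identifies the integers that occur as minimal periods (Corollary \ref{allperiods}). Question 4.3 of \cite{BJK} proposes the least $d$ with $d(\lambda-\mu)\in\Gamma$ as a period, possibly the minimal one. We show in type $C_2$ that this integer need not be a period, and need not be minimal when it is one. When $\mu=0$, it is the minimal period in all the cases of part (1).

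In types $F_4$ and $E_n$ we do not classify the pairs for which the period drops. In particular, we do not know whether it can drop when $\mu=0$.

Earlier results on periods in this setting are mostly upper bounds. See De Loera--McAllister \cite{DM} for classical types, Magnuson--McAllister \cite{MM} for $G_2$, and Milev \cite{Mil} for Kostant's partition function. Coquereaux and Zuber \cite{CZ} made conjectures on polynomiality in type $B_2$. Our starting point is the orbifold Riemann--Roch formula for multiplicities, which is known \cite{Mei,JK,MS}. The role of subsystems of full rank in descent is due to Kumar \cite{Kum}. What we add is the control of the terms of that formula when $\mu$ lies on walls, and the analysis of cancellation among them.

\subsection{Outline of the paper}
Section \ref{Background} recalls semistability, descent and the Riemann--Roch formula for torus quotients of $X$. Section \ref{Degrees} reduces arbitrary components to sectors and proves Theorem \ref{MainTheorem1}. Section \ref{Periods} treats descent and periods, and ends with the examples that prove Theorem \ref{MainTheorem3}(2).

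\section{Essentials on torus quotients of flag varieties}\label{Background}

\subsection{Stability and fixed loci}
For $x=[\sum_\xi v_\xi]\in X$, with $v_\xi\in V_\lambda(\xi)$, let $\Pi_x=\conv\{\xi:v_\xi\ne0\}$. The vertices of $\Pi_x$ lie in $W\lambda$. By the Hilbert--Mumford criterion, $x$ is semistable for $\LL$ exactly when $\mu\in\Pi_x$, and stable exactly when $\mu$ is an interior point of $\Pi_x$. Primitivity implies that $\mu$ is interior to $\Pi:=\conv W\lambda$ \cite[Proposition 3.1]{BJK}.

The connected components of the fixed locus $X^t$ are indexed by the components $\s=(t,\Omega)$. The one indexed by $\s$ is a flag variety $F_\s$ of the connected centralizer of $t$, and its $T$-fixed points are the $[v_\nu]$ with $\nu\in\Omega$. The tangent weights of $X$ at $[v_\nu]$ are the $-\beta$ with $\beta\in\Phi(\nu)$. Those tangent to $F_\s$ are the ones with $\beta\in\Phi_t$. For $x\in F_\s$ we have $\Pi_x\subset\conv\Omega$, with equality for general $x$. The tangent cone of $\conv\Omega$ at $\nu$ is $-\cone(\Phi(\nu)\cap\Phi_t)$.

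We use the following form of the classification of Borel and de Siebenthal \cite{BdS}.

\begin{proposition}\label{isolated}
Let $G$ be simple, with highest root $\sum_j m_j\alpha_j$. Then $\Phi_t$ has rank $r$ if and only if $t$ is $W$-conjugate to one of the elements $\exp(2\pi i\varpi_j^\vee/m_j)$ or to $1$. The element indexed by $j$ has order $m_j$, and its $\Phi_t$ is obtained by deleting node $j$ from the extended Dynkin diagram.
\end{proposition}

\subsection{Descent}
By Kempf's lemma \cite[Theorem 2.3]{DN}, $\LL^d$ descends if and only if the stabilizer of each semistable point acts trivially on the fiber of $\LL^d$ at that point. The center of $G$ acts trivially on $\LL$, because $\lambda-\mu\in Q$. Over $F_\s$ the element $t$ acts on $\LL$ by $\zeta(\s)^{-1}$, and $F_\s$ contains a semistable point exactly when $\mu\in\conv\Omega$. This gives the following.

\begin{proposition}\label{Kempf}
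The bundle $\LL^d$ descends if and only if $\zeta(\s)^d=1$ for all components $\s=(t,\Omega)$ with $\mu\in\conv\Omega$.
\end{proposition}

\subsection{Riemann--Roch for weight multiplicities}
Remove from $\Pi$ the convex hulls of all subsets of $W\lambda$ whose affine span has dimension less than $r$. The connected components of what remains are the \emph{chambers}. For a chamber $\mathcal C$, let
$$
X^{\mathcal C}=\{x\in X:\mathcal C\subset\Pi_x\}.
$$
This is both the stable and the semistable locus for any shift lying in $\mathcal C$, so $\mathcal Y=[X^{\mathcal C}/\Tad]$ is a compact complex orbifold. Its twisted and untwisted sectors are the orbifolds $\mathcal Y_\s=[(F_\s\cap X^{\mathcal C})/\Tad]$ with $\mathcal C\subset\conv\Omega$. The dimension of $\mathcal Y_\s$ is $\dim\s$.

Let $N\ge1$ and $\xi\in N\lambda+Q$ with $\xi/N\in\overline{\mathcal C}$. Meinrenken and Sjamaar \cite[Theorems 2.5 and 2.9]{MS} show that the multiplicity of $\xi$ equals the Riemann--Roch number of the reduction at any nearby value in the moment polytope. With the Borel--Weil theorem, this says
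$$
\dim V_{N\lambda}(\xi)=\chi(\mathcal Y,L_\lambda^N\otimes\C_\xi).
$$
Kawasaki's theorem \cite{Kaw} (see also \cite[Theorem 6.1]{JK}) evaluates the right side as follows.

\begin{theorem}\label{RR}
For $N$ and $\xi$ as above,
\begin{equation}\label{RRformula}
\dim V_{N\lambda}(\xi)=\sum_{\s=(t,\Omega):\ \mathcal C\subset\conv\Omega} t^{N\nu-\xi}\,C_\s(N,\xi),
\end{equation}
where $\nu$ is any point of $\Omega$ and
$$
C_\s(N,\xi)=\int_{\mathcal Y_\s}\frac{e^{c_1(L_\lambda^N\otimes\C_\xi)}\operatorname{Td}(\mathcal Y_\s)}{\prod_{\beta\in\Phi(\nu)\setminus\Phi_t}(1-t^{-\beta}e^{-x_\beta})}.
$$
Here the $x_\beta$ are the Chern roots of the normal bundle, grouped by the eigenvalues of $t$. Each $C_\s$ is a polynomial in $(N,\xi)$ of degree at most $\dim\s$.
\end{theorem}

The term labelled $t$ is Kawasaki's term for the group element $t^{-1}$. Integrals over orbifolds include division by the order of the generic stabilizer.

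\section{Sectors and the degrees of the Fourier components}\label{Degrees}

Fix a chamber $\mathcal C$ with $\mu\in\overline{\mathcal C}$. Taking $\xi=N\mu$ in \eqref{RRformula} gives
\begin{equation}\label{Pzeta}
P_\zeta(N)=\sum_{\s:\ \mathcal C\subset\conv\Omega,\ \zeta(\s)=\zeta}C_\s(N,N\mu).
\end{equation}
Every sector of phase $\zeta$ occurs in this sum. So may components having $\mu$ on the boundary of $\conv\Omega$, and we have no direct control of their leading coefficients. We will show that they never contribute in top degree.

\subsection{Enlarging a component}
Let $\s=(t,\Omega)$ be a component with $\mu\in\conv\Omega$. Let $\Pi_\s$ be the face of $\conv\Omega$ containing $\mu$ in its relative interior. Write $E_\s$ for the linear space parallel to $\Pi_\s$, and put $\Psi_\s=\Phi_t\cap E_\s$.

The points of $\Omega$ maximizing a linear form make up a single orbit of the stabilizer of that form in $W_t$. Apply this to a general form whose maximum is attained along $\Pi_\s$. We find that the vertices of $\Pi_\s$ form one orbit $W(\Psi_\s)\nu$, and therefore that $\Psi_\s$ spans $E_\s$. Define
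$$
e(\s)=|\Phi(\nu)\cap\Psi_\s|-\dim E_\s .
$$
Then $\s$ is a sector exactly when $\dim E_\s=r$, and in that case $e(\s)=\dim\s$.

\begin{lemma}\label{enlarge}
Suppose that $\mu\in\conv\Omega$ and that $\s=(t,\Omega)$ is not a sector. Then there is a sector $\s'$ with $\zeta(\s')=\zeta(\s)$ and $\dim\s'>e(\s)$.
\end{lemma}

\begin{proof}
Write $E=E_\s$ and $\Psi=\Psi_\s$. By induction on $r-\dim E$, it is enough to find a component $\s'=(t',\Omega')$ of the same phase with $\mu\in\conv\Omega'$, $E_{\s'}\supsetneq E$ and $e(\s')>e(\s)$.

Let $\nu$ be a vertex of $\Pi_\s$, and let $\bar\nu$ be its orthogonal projection to $E^\perp\neq0$. Since $\mu$ is interior to $\Pi$, the vector $\nu-\mu\in E$ is interior to $\cone\Phi(\nu)$. So the projections of the roots in $\Phi(\nu)\setminus E$ positively span $E^\perp$. One of these roots, say $\gamma$, therefore satisfies $\langle\bar\nu,\gamma^\vee\rangle\le0$.

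As $\Psi$ spans $E$, the point $\bar\nu$ is the barycenter of $W(\Psi)\nu$. We have $\langle\nu,\gamma^\vee\rangle>0$, so some $\nu_1\in W(\Psi)\nu$ has $\langle\nu_1,\gamma^\vee\rangle<0$.

Since $\gamma\notin E$ and $\C^*$ is divisible, there is $t'\in\Tad$ that agrees with $t$ on $Q\cap E$ and satisfies $t'^{\gamma}=1$. Put $\Omega'=W_{t'}\nu$. The phase is unchanged, because $\nu-\mu\in Q\cap E$. The polytope $\conv\Omega'$ contains $\Pi_\s$. It also contains $s_\gamma\nu$ and $s_\gamma\nu_1$, which lie on opposite sides of $\nu+E$ inside $\nu+E+\R\gamma$. Hence $\Pi_{\s'}\supset\Pi_\s$ and $E_{\s'}\supset E+\R\gamma$.

Finally, $\Psi_{\s'}\cap E=\Psi$, and $\nu-\mu\in E$ is in the relative interior of $\cone(\Phi(\nu)\cap\Psi_{\s'})$, a cone which spans $E_{\s'}$. The roots in $\Phi(\nu)\cap(\Psi_{\s'}\setminus\Psi)$ thus positively span $E_{\s'}/E$. There are at least $\dim(E_{\s'}/E)+1$ of them, so $e(\s')>e(\s)$.
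\end{proof}

\subsection{Leading terms}
If $\s$ is a sector of dimension $k$, a general point of $F_\s$ is stable for $\LL$, so $F_\s\git_\LL T$ has dimension $k$. Regard $\LL$ as an ample $\mathbb{Q}$-line bundle on this quotient, and define
\begin{equation}\label{volume}
v(\s)=\frac{1}{k!\,[Q:\Z(\Phi(\nu)\cap\Phi_t)]}\int_{F_\s\git_\LL T}c_1(\LL)^k>0 .
\end{equation}
The index in the denominator is the order of the generic stabilizer of $\Tad$ on $F_\s$. When $k=0$, the volume is the reciprocal of this index.

\begin{proposition}\label{leading}
For each component $\s$ in \eqref{Pzeta}, the polynomial $C_\s(N,N\mu)$ has degree at most $e(\s)$. If $\s$ is a sector, its leading term is $N^{\dim\s}\,v(\s)/\Delta(\s)$.
\end{proposition}

\begin{proof}
As $\mu\in\overline{\mathcal C}$, the points of $X^{\mathcal C}$ are semistable for $\LL$. This gives a map $p:\mathcal Y_\s\to F_\s\git_\LL T$, and $c_1(\LL)$ is the pullback of an ample class along $p$. The variable $N$ enters $C_\s(N,N\mu)$ only through $e^{Nc_1(\LL)}$. So the degree is at most $\dim (F_\s\git_\LL T)$.

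To bound this dimension, take a general one-parameter subgroup $\delta$ whose maximum on $\conv\Omega$ is attained along $\Pi_\s$. Let $F_0$ be the component of $F_\s^\delta$ containing the points $[v_\nu]$ for the vertices $\nu$ of $\Pi_\s$. It has dimension $|\Phi(\nu)\cap\Psi_\s|$, and its general $T$-orbit has dimension $\dim E_\s$. If $x\in F_\s$ is semistable, then $x_0=\lim_{z\to\infty}\delta(z)x$ lies in $F_0$ and has $\Pi_{x_0}=\Pi_x\cap\Pi_\s\ni\mu$. Thus $x_0$ is semistable, with the same image in the quotient as $x$. The semistable locus of $F_0$ therefore maps onto $F_\s\git_\LL T$, which gives $\dim (F_\s\git_\LL T)\le e(\s)$.

If $\s$ is a sector, a general point of $F_\s$ is stable both for $\LL$ and for $\mathcal C$. So $p$ is birational on coarse spaces. The term of degree zero in the remaining factor of the integrand is $1/\Delta(\s)$, and the formula for the leading term follows.
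\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem1}]
Suppose a component in \eqref{Pzeta} is not a sector. By Lemma \ref{enlarge} and Proposition \ref{leading}, there is then a sector of phase $\zeta$, and the component contributes a polynomial of degree less than $D_\zeta$. In particular, the sum is empty if there is no sector of phase $\zeta$. Part (1) now follows from Proposition \ref{leading}.

For (2a), note that $\Tad$ acts faithfully on $X$, since $\lambda$ is nonzero on each simple factor. Hence $(1,W\lambda)$ has larger dimension than any other sector. In the remaining cases we show that $\operatorname{Re}\Delta(\s)>0$ for every sector $\s=(t,\Omega)$. The sum in (1) then has positive real part.

(b) All $m_j$ are at most $2$, so $t^2=1$ by Proposition \ref{isolated}. Then $\Delta(\s)$ is a power of $2$.

(c) The only new case is that $t$ has order $3$, with $\Phi_t$ the set of long roots. Put $\omega=e^{2\pi i/3}$. Around the hexagon of short roots, $t$ takes the values $\omega$ and $\omega^2$ alternately. The set $\Phi(\nu)$ contains two or three consecutive short roots. So $\Delta(\s)$ is $3$, $3(1-\omega)$ or $3(1-\omega^2)$.

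(d) For $|z|=1$ let $\theta(z)=\arg(1-z)\in(-\pi/2,\pi/2)$, with $\theta(1)=0$. Then $\theta(z^{-1})=-\theta(z)$. The vectors
$$
\sum_{\beta\in\Phi}\theta(t^{-\beta})\,\beta\qquad\text{and}\qquad\sum_{\beta\in\Phi}\theta(t^{-\beta})\,\beta^\vee
$$
are fixed by $W_t$. They vanish, because $\Phi_t$ has rank $r$.

Let $\nu\in\Omega$ be a positive multiple of the root $\gamma$. If $\gamma$ is long, pair the first vector with $\gamma^\vee$. If $\gamma$ is short, pair the second with $\gamma$. In either case the Cartan integer is $2$ for $\beta=\gamma$ and $1$ for every other $\beta\in\Phi(\nu)$. We obtain
$$
\sum_{\beta\in\Phi(\nu)}\theta(t^{-\beta})=-\theta(t^{-\gamma})\in(-\pi/2,\pi/2),
$$
and the left side is an argument of $\Delta(\s)$.
\end{proof}

\section{Descent of line bundles and minimal periods}\label{Periods}

\subsection{The descent index as a period}

\begin{proof}[Proof of Theorems \ref{MainTheorem2} and \ref{MainTheorem3}(1)]
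By Lemma \ref{enlarge}, every phase appearing in Proposition \ref{Kempf} is the phase of a sector. This proves Theorem \ref{MainTheorem2}. In the cases of Theorem \ref{MainTheorem3}(1), Theorem \ref{MainTheorem1} shows that $P_\zeta\ne0$ exactly when $\zeta$ is the phase of a sector. So the minimal period is $d(\lambda,\mu)$.
\end{proof}

In types $B_n$, $C_n$ and $D_n$, use the standard coordinates, in which $Q\subset\Z^n$. For $I\subset\{1,\dots,n\}$, let $W_I$ be generated by the reflections in the roots $\beta$ with $\sum_{i\in I}\beta_i$ even.

\begin{corollary}\label{classical}
Let $G$ be of type $B_n$, $C_n$ or $D_n$, and let $(\lambda,\mu)$ be primitive. Then $K_{\lambda,\mu}$ has minimal period $2$ if there are $I$ and $\nu\in W\lambda$ such that
$$
\mu\in\conv(W_I\nu)\qquad\text{and}\qquad\sum_{i\in I}(\nu_i-\mu_i)\ \text{ is odd}.
$$
Otherwise $K_{\lambda,\mu}$ is a polynomial.
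\end{corollary}

\begin{proof}
Define $t_I\in\Tad$ by $t_I^\beta=(-1)^{\sum_{i\in I}\beta_i}$, so that $W_{t_I}=W_I$. By Proposition \ref{isolated}, every sector has $t=t_I$ for some $I$. Now apply Proposition \ref{Kempf} and Theorems \ref{MainTheorem2} and \ref{MainTheorem3}(1).
\end{proof}

In type $C_n$, view $\lambda$ and $\mu$ as partitions with $n$ nonnegative parts. The condition then asks for splittings $\lambda=\lambda'\sqcup\lambda''$ and $\mu=\mu'\sqcup\mu''$ into pieces of matching lengths, with $\mu'$ and $\mu''$ weakly dominated by $\lambda'$ and $\lambda''$, and with $|\lambda'|-|\mu'|$ odd.

\begin{corollary}\label{allperiods}
Let $G$ be simple and $m=\operatorname{lcm}(m_1,\dots,m_r)$. Thus $m=1$ in type $A$, $m=2$ in types $B,C,D$, $m=6$ in $G_2$ and $E_6$, $m=12$ in $F_4$ and $E_7$, and $m=60$ in $E_8$. The minimal periods of primitive pairs are exactly the divisors of $m$.
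\end{corollary}

\begin{proof}
Every sector has $t^m=1$, so $m$ is a period. Conversely, let $k$ divide $m$, and take $\mu=0$ and $\lambda=k\gamma$, with $\gamma$ the dominant short root. If $\Phi_t$ has rank $r$, then $0\in\conv\Omega$ for every $\Omega$. The short roots generate $Q$, so Proposition \ref{Kempf} shows that $\LL^d$ descends exactly when $t^{dk}=1$ for all such $t$. Hence $d(\lambda,0)=m/k$. This is the minimal period by Theorem \ref{MainTheorem3}(1).
\end{proof}

\subsection{Examples}
We first discuss Question 4.3 of \cite{BJK} and compare our formula with the computations there. The last three examples prove Theorem \ref{MainTheorem3}(2).

\subsubsection{Two examples from type $C_2$}
Here $\Gamma=2\Z^2$.

For $\lambda=(3,2)$ and $\mu=(1,0)$ we have $\lambda-\mu\in\Gamma$, so the period proposed in \cite{BJK} is $1$. But $I=\{1\}$ and $\nu=(2,3)$ satisfy the condition of Corollary \ref{classical}, so the minimal period is $2$. Explicitly,
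$$
K_{\lambda,\mu}(N)=\tfrac34N^2+\tfrac32N+\tfrac78+\tfrac18(-1)^N .
$$

For $\lambda=(4,0)$ and $\mu=(1,1)$ we have $\lambda-\mu\notin\Gamma$, so the proposed period is $2$. Here $V_{N\lambda}=\operatorname{Sym}^{4N}\C^4$ and $K_{\lambda,\mu}(N)=N+1$.

\subsubsection{An example from type $D_4$}
Let $\lambda$ be the highest root and $\mu=0$. There are three elements $t$ with $\Phi_t$ of type $A_1^4$. Each gives one sector of phase $-1$, for which $\Omega=\Phi\setminus\Phi_t$, $\dim\s=0$, $v(\s)=1/2$ and $\Delta(\s)=2^5$. Therefore $P_{-1}=3/64$. The even and odd constituents thus differ by $3/32$, in agreement with the interpolation reported in \cite[\S4]{BJK}.

\subsubsection{Period collapse in type $F_4$}
The roots are $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The simple roots are $e_2-e_3$, $e_3-e_4$, $e_4$ and $\frac12(1,-1,-1,-1)$. For a large integer $n$, set
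$$
\lambda=n(4,1,1,1),\qquad b=(33,-15,-9,-3),\qquad \mu=\lambda-b .
$$
Then $\mu$ is dominant and $b=18\alpha_1+42\alpha_2+72\alpha_3+66\alpha_4$, so the pair is primitive.

\begin{proposition}\label{F4}
For $n$ large, $d(\lambda,\mu)=2$ and $K_{\lambda,\mu}$ is a polynomial.
\end{proposition}

\begin{proof}
As $n$ grows, $\mu/n$ tends to the vertex $\lambda/n$ of $\Pi/n$. So for large $n$, the sectors are the components $(t,W_t\lambda)$ for which $b$ is interior to $\cone(\Phi(\lambda)\cap\Phi_t)$. The phase of such a sector is $t^b$.

We have $b=6c$ with $c=\frac12(11,-5,-3,-1)\in Q$, so only elements $t$ of order $4$ can give a nontrivial phase. For these, $\Phi_t$ consists of a pair $\pm s$ of short roots and the long roots orthogonal to $s$. Each pair $\pm s$ arises from exactly two elements, $t$ and $t^{-1}$. Take $s\in\Phi(\lambda)$. Below, $\{j,k,l\}=\{2,3,4\}$.

\emph{Case 1: $s=e_i$.} If $i=1$, all roots in $\Phi(\lambda)\cap\Phi_t$ have nonnegative second coordinate. If $i>1$, they all have nonnegative $i$th coordinate. As $b_2,b_3,b_4<0$, there is no sector.

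\emph{Case 2: $s$ is half-integral with an odd number of minus signs.} Let $Q_{\mathrm{long}}$ be the lattice spanned by the long roots. Then $c\in s+Q_{\mathrm{long}}$. Moreover $2Q_{\mathrm{long}}\subset\Z\Phi_t$, as one sees after conjugating $s$ to $e_4$. Hence $t^b=1$.

\emph{Case 3: $s=\frac12(e_1+e_j-e_k-e_l)$, with $k<l$.} The roots in $\Phi(\lambda)\cap\Phi_t$ are
$$
s,\quad e_1-e_j,\quad e_1+e_k,\quad e_1+e_l,\quad e_j+e_k,\quad e_j+e_l .
$$
The form $x_1+x_j+3x_k-x_l$ is nonnegative on these. On $b$ it takes the value $6+2(b_k-b_l)<0$, so there is no sector.

\emph{Case 4: $s=\frac12(1,1,1,1)$.} Now $\Phi(\lambda)\cap\Phi_t=\{s,e_1-e_2,e_1-e_3,e_1-e_4\}$, and
$$
b=3s+\tfrac{33}2(e_1-e_2)+\tfrac{21}2(e_1-e_3)+\tfrac92(e_1-e_4).
$$
We get two sectors of dimension $0$ and equal volume. They are given by $t^s=1$ and $t^{e_1}=\dots=t^{e_4}=q$, with $q=\pm\sqrt{-1}$. Both have phase $q^6=-1$.

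The set $\Phi(\lambda)\setminus\Phi_t$ has $17$ elements. The element $t$ takes the value $-1$ on the nine roots $e_1+e_j$, $e_j+e_k$, $s-e_j-e_k$. It takes the value $q$ on $e_1,\dots,e_4$ and $s-e_2-e_3-e_4$, and the value $q^{-1}$ on the three roots $s-e_j$. So
$$
\Delta(\s)=2^9(1-q^{-1})^5(1-q)^3=2^{13}q .
$$

These two are the only sectors with nontrivial phase, so $d(\lambda,\mu)=2$ and $D_{-1}=0$. Their values of $\Delta$ are opposite, so $P_{-1}=0$ by Theorem \ref{MainTheorem1}(1).
\end{proof}

The same cancellation occurs at the surface singularity $\frac14(1,1)$. Kasprzyk and Wormleighton \cite{KW} used such singularities to explain period collapse for polygons.

\subsubsection{Period collapse in type $E_6$}
We write vectors as $(x_0;x_1,\dots,x_5)$, with inner product $\frac34x_0y_0+\sum_{i\ge1}x_iy_i$. The roots are $\pm e_i\pm e_j$ for $1\le i<j\le5$, and $\pm(1;\frac12\epsilon)$ for $\epsilon\in\{\pm1\}^5$ with $\prod\epsilon_i=1$. The simple roots are
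$$
\alpha=(1;-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12,\tfrac12),\quad e_1-e_2,\quad e_2-e_3,\quad e_3-e_4,\quad e_4-e_5,\quad e_4+e_5 .
$$
Set
$$
\lambda=(480;192,192,192,0,0),\qquad \mu=(456;144,72,4,0,0).
$$
Both are dominant. The coefficients of $\lambda-\mu$ in the simple roots are $24$, $60$, $192$, $392$, $208$, $196$, so the pair is primitive. Since $Q$ contains $(4;0)$ and the vectors $2e_i$, we have
\begin{equation}\label{congruence}
\lambda\in6Q,\qquad \mu\in4e_3+6Q,\qquad 4e_3\in 2Q .
\end{equation}

There are $80$ elements $t\ne1$ with $\Phi_t$ of rank $6$ that are not involutions. They have order $3$ and form one $W$-orbit. They are given by $t_\sigma^\beta=\omega^{4\sigma\cdot\beta}$, where $\sigma\in\{0,\pm1\}^5$ has a three-element support $I$ and $\sigma\cdot\beta=\sum_{i\ge1}\sigma_i\beta_i$. By \eqref{congruence}, involutions have trivial phase, and any component $(t_\sigma,\Omega)$ has phase $\omega^{-\sigma_3}$.

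\begin{proposition}\label{E6}
Exactly four components $(t_\sigma,\Omega)$ have $\sigma_3\neq0$ and $\mu\in\conv\Omega$. They are sectors of dimension $0$, and for each phase their contributions $v(\s)/\Delta(\s)$ cancel. Consequently $d(\lambda,\mu)=3$ and $K_{\lambda,\mu}$ is a polynomial.
\end{proposition}

\begin{proof}
Let $t=t_\sigma$, and let $\{k,l\}$ be the complement of $I$. Then $\Phi_t=R_0\sqcup R_+\sqcup R_-$ is of type $A_2^3$. Here $R_0=\{\sigma_ie_i-\sigma_je_j\}_{i\neq j\in I}$. The system $R_\pm$ is generated by the two roots $(1;\frac12\epsilon)$ with $\epsilon|_I=\pm\sigma|_I$. Each of $R_+$ and $R_-$ contains one of the roots $e_k+e_l$, $e_k-e_l$. The projection of a vector $x$ to the plane of $R_\pm$ has zeroth coordinate
$$
p_\pm(x)=\tfrac12x_0\pm\tfrac13\,\sigma\cdot x .
$$

Suppose that $\sigma_3\ne0$ and $\mu\in\conv\Omega$. Since $\langle\lambda,\alpha^\vee\rangle=72$, each point of $W\lambda$ has zeroth coordinate either $480$ or at most $408$. So $\Omega$ contains a point $\nu$ with $\nu_0=480$, and $(\nu_1,\dots,\nu_5)$ is then a signed permutation of $(192,192,192,0,0)$. Such a $\nu$ has inner product at least $72$ with all sixteen roots $(1;\frac12\epsilon)$. Hence $p_\pm\ge0$ on $\Phi(\nu)\cap\Phi_t$. It follows that $p_\pm(\nu-\mu)\ge0$, that is,
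$$
|\sigma\cdot\nu-\sigma\cdot\mu|\le36 .
$$
Now $\sigma\cdot\nu\in192\Z$, while $\sigma\cdot\mu=144\sigma_1+72\sigma_2\pm4$. If $\sigma_1\ne\sigma_2$, the latter is at distance at least $44$ from $192\Z$. So $\sigma_1=\sigma_2$.

\emph{Case 1: $\sigma_1=\sigma_2=0$.} Then $I=\{3,4,5\}$ and $\sigma\cdot\nu=0$. So exactly one of $\nu_1,\nu_2$ is nonzero. After reflecting in $e_1+e_2\in\Phi_t$ if necessary, we have $\nu_1+\nu_2=192$. Choose the sign so that $e_1+e_2\in R_\pm$. The form $x_1+x_2+p_\pm(x)$ is nonnegative on $\Phi(\nu)\cap\Phi_t$. On $\nu-\mu$ it is at most $-24+12+\frac43<0$, a contradiction.

\emph{Case 2: $\sigma_1=\sigma_2\neq0$.} Since $\Phi_{t_\sigma}=\Phi_{t_{-\sigma}}$, we may take $\sigma=(1,1,\tau,0,0)$ with $\tau=\pm1$. Then $\sigma\cdot\nu=192$. So $(\nu_1,\nu_2,\tau\nu_3)$ is a permutation of $(192,0,0)$ or of $(192,192,-192)$. The polytope $\conv\Omega$ is the product of its projections to the three planes.

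In the coordinates $(x_1,x_2,\tau x_3)$, the projection of $\mu$ to the plane of $R_0$ is
$$
(72,0,-72)+\tfrac{4\tau}3(-1,-1,2).
$$
For the first shape of $\nu$, the projection of $\conv\Omega$ is the triangle where all three coordinates are at least $-64$. This misses the projection of $\mu$. For the second shape it is the triangle where all three are at most $128$, and the projection of $\mu$ is interior to it.

The second shape determines a single orbit $\Omega$, and it has $\nu_4=\nu_5=0$. Let $\gamma,\gamma'$ be the two roots of $R_\pm$ with zeroth coordinate $1$. They have the same inner product $h\ge72$ with $\nu$. So the projection of $\nu-\conv\Omega$ to the plane of $R_\pm$ is the triangle with vertices $0$, $h\gamma$, $h\gamma'$. The projection of $\nu-\mu$ is $p_\pm(\nu-\mu)\,(\gamma+\gamma')/2$, where
$$
p_\pm(\nu-\mu)=12\mp\tfrac13(24+4\tau)\in(0,72).
$$
This point is interior to the triangle.

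We have found four sectors, given by $\sigma=\pm(1,1,\tau,0,0)$. In each, $\Phi(\nu)\cap\Phi_t$ is a basis of $\Z\Phi_t$. So each has dimension $0$ and volume $1/3$.

It remains to compute $\Delta$. For $\sigma=(1,1,\tau,0,0)$, take $\nu=(480;192,192,-192\tau,0,0)$, and put $f_1=e_1$, $f_2=e_2$, $f_3=-\tau e_3$. The table lists how often $t_\sigma$ takes each value on the $31$ roots of $\Phi(\nu)$.
$$
\begin{array}{l|ccc}
 & 1&\omega&\omega^2\\ \hline
(1;\frac12\epsilon)&4&6&6\\
f_i\pm e_4,\ f_i\pm e_5&0&8&4\\
f_i+f_j&2&0&1
\end{array}
$$
For both values of $\tau$, therefore,
$$
\Delta(\s)=(1-\omega^2)^{14}(1-\omega)^{11}=3^{12}\sqrt{3}\,i .
$$
Replacing $\sigma$ by $-\sigma$ conjugates this number, and so changes its sign. The two sectors of a given nontrivial phase have $\sigma=(1,1,\tau,0,0)$ and $\sigma=-(1,1,-\tau,0,0)$, so their contributions cancel. Theorems \ref{MainTheorem1} and \ref{MainTheorem2} give the last assertion.
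\end{proof}

\subsubsection{Period collapse in types $E_7$ and $E_8$}
A Levi subgroup of type $E_6$ already gives imprimitive examples in these types. To obtain primitive ones, we move $\mu$ slightly off the corresponding face of $\Pi$.

\begin{proposition}\label{E78}
In types $E_7$ and $E_8$ there is a primitive pair for which $3$ divides $d(\lambda,\mu)$ and $K_{\lambda,\mu}$ is a polynomial.
\end{proposition}

\begin{proof}
Let $M$ be the standard Levi subgroup of type $E_6$, with root lattice $Q_M$ and Weyl group $W_M$. Let $\alpha_j$, $j\in J$, be the remaining simple roots, and put $U=\Phi^+\setminus\Phi_M$. Let $\kappa=\sum_i\kappa_i\alpha_i\in6Q$ be a positive multiple of $\sum_{j\in J}\varpi_j$. All $\kappa_i$ are positive, and $\kappa$ is orthogonal to $Q_M$. Set
$$
\eta_N(x)=N\kappa-\sum_{\beta\in U}x_\beta\beta,\qquad \mathcal P=\{x\in\R_{\ge0}^U:\eta_1(x)\in\R Q_M\}.
$$
After replacing $\kappa$ by a multiple, we may assume that the vertices of the polytope $\mathcal P$ lie in $6\Z^U$.

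\emph{Choice of the pair.} Write $(\lambda_0,\mu_0)$ for the $E_6$ pair of Proposition \ref{E6}. Choose a chamber $\mathcal C_0$ for $\lambda_0$ that has $\mu_0$ in its closure and meets the open dominant cone. For a large integer $n$, put $\lambda'=n\lambda_0$ and $\mathcal C=n\mathcal C_0$. We can then choose a dominant $\mu'\in(4e_3+6Q_M)\cap\mathcal C$ with $\mu'-\eta_1(\mathcal P)\subset\mathcal C$.

The pair $(\lambda',\mu')$ is primitive and satisfies \eqref{congruence}. So among the components with $\mathcal C\subset\conv\Omega$, exactly four have nontrivial phase. They are the dilates of the sectors in Proposition \ref{E6}.

Let $\lambda$ be the weight of $G$ that restricts to $\lambda'$ and has $\langle\lambda,\alpha_j^\vee\rangle=a$ for all $j\in J$. Put $\mu=\lambda-(\lambda'-\mu')-\kappa$. For large $a$, this is a primitive pair of dominant weights.

\emph{Polynomiality.} The module $V_{N\lambda}$ is the quotient of a parabolic Verma module by the submodule generated by singular vectors of weights $N\lambda-(Na+1)\alpha_j$, $j\in J$. Once $a\ge\kappa_j$ for all $j\in J$, this submodule has no vector of weight $N\mu$. The Poincar\'e--Birkhoff--Witt theorem and \eqref{RRformula} for $E_6$ then give
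\begin{align*}
K_{\lambda,\mu}(N)&=\sum_{x\in N\mathcal P\cap\Z^U}\dim V_{N\lambda'}\bigl(N\mu'-\eta_N(x)\bigr)\\
&=\sum_{\s:\ \mathcal C\subset\conv\Omega}\zeta(\s)^N\sum_{x\in N\mathcal P\cap\Z^U}t^{\eta_N(x)}\,C_\s\bigl(N,N\mu'-\eta_N(x)\bigr).
\end{align*}

For the four sectors with nontrivial phase, $C_\s$ is the constant $v(\s)/\Delta(\s)$. The multiset $\{\eta_N(x)\}$ is $W_M$-invariant, and the four elements $t$ are $W_M$-conjugate. So $\sum_x t^{\eta_N(x)}$ is the same for all four, and these terms cancel by Proposition \ref{E6}.

All other terms have $\zeta(\s)=1$. Extend $t$ to $Q$ by setting $t^{\alpha_j}=1$ for $j\in J$. As $t^6=1$ and $\kappa\in6Q$, the number $t^{\eta_N(x)}$ depends only on $x$ modulo $6\Z^U$. The sum of a polynomial in $(N,x)$ over the points of $N\mathcal P$ in a fixed coset of $6\Z^U$ is a polynomial in $N$ for large $N$. Indeed, on triangulating $\mathcal P$ with vertices in $6\Z^U$, one sees that its generating function has no pole except at $1$. Hence the quasi-polynomial $K_{\lambda,\mu}$ is a polynomial.

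\emph{Failure of descent.} Take one of the four sectors and extend its $t$ as above. Choose $\nu\in W_M\lambda$ restricting to a point of its orbit $\Omega$. The weight $\mu_1=\mu+\sum_{j\in J}\kappa_j\alpha_j$ lies in $\lambda+Q_M$, and it restricts to a point of $\mu'-\eta_1(\mathcal P)\subset\mathcal C$. Thus $\mu_1\in\conv(W_t\nu)$.

For large $a$, each $\mu_1-2\kappa_j\alpha_j$ lies on the segment from $\mu_1$ to $s_{\alpha_j}\mu_1$, and $s_{\alpha_j}\in W_t$. Since $|J|\le2$, convexity gives $\mu\in\conv(W_t\nu)$. Because $t^\kappa=1$, the phase $t^{\nu-\mu}$ equals that of the chosen sector, and so has order $3$. By Proposition \ref{Kempf}, $3$ divides $d(\lambda,\mu)$.
\end{proof}

Propositions \ref{F4}, \ref{E6} and \ref{E78} together prove Theorem \ref{MainTheorem3}(2).

\end{document}
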